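\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\O{{\cal O}}
\def\l{\lambda}
\def\k{\kappa}
\def\e{\varepsilon}
\def\sbe{s_\beta}
\def\cbe{c_\beta}
\def\mU{m_{H_u}^2}
\def\mD{m_{H_d}^2}

\begin{document}

\begin{center}
{\Large\bf Naturalness and Fine Tuning in the NMSSM:\\
A Lower Bound from the Squark Mass}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The minimal fine tuning $\Delta$ of the semi-constrained NMSSM has so far been estimated by numerical scans. We derive an analytic lower bound, using one-loop running at leading order in $\l^2$, $\k^2$, $h_b^2$, $h_\tau^2$ and $M_Z^2/M_{\rm Susy}^2$. It holds for arbitrary singlet-doublet mixing, trilinear couplings and $m_0/M_{1/2}$. For top squarks between about 1 and 5~TeV it reads $\Delta\gtrsim0.45\,m_{\rm squark}^2\sum_iC_i^2/m_{H_i}^2$, where $C_i$ are the reduced couplings of the CP-even Higgs bosons to the $Z$. It follows from a sum rule for the sensitivities to $h_t$ and $\k$, to which the singlet contributes with a definite sign. At large $\tan\beta$ we also obtain the minimum itself in closed form. Present LHC limits, applied naively, imply $\Delta\gtrsim170$.
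\end{abstract}

\section{Introduction}

Supersymmetry (Susy) protects the weak scale against large radiative corrections \cite{Witten}, but heavy superpartners bring back a need for cancellations. For a massless neutralino, searches at the LHC now exclude gluinos below 2.3~TeV, and squarks and gluinos of equal mass below about 3~TeV \cite{ATLAS}.

In the Next-to-Minimal Supersymmetric Standard Model (NMSSM, see \cite{review}) the vacuum expectation value (vev) of a singlet $S$ generates the $\mu$ term. Mixing with a light singlet can raise the mass of the Standard Model-like Higgs boson, so that lighter top squarks suffice \cite{DG,ACF}. The singlet vev also responds to changes of the fundamental parameters, and this response could screen their effect on $M_Z$.

We use the standard measure \cite{EENZ,BG}
\begin{equation}\label{Delta}
\Delta=\max_p\left|\frac{\partial\ln M_Z}{\partial\ln p}\right| ,
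\end{equation}
where $p$ runs over the parameters at the GUT scale, including the top Yukawa coupling $h_t$. Ellwanger, Espitalier-No\"el and Hugonie \cite{EEH} minimized $\Delta$ numerically in the constrained MSSM (cMSSM) and the semi-constrained NMSSM (sNMSSM). With the early LHC limits they found $\Delta\simeq44$ for large singlet-doublet mixing, where $\l\lesssim0.01$, and $\Delta\simeq39$ for dominant Higgs-to-Higgs decays, where $\l\le0.16$. They also observed that the two models are similarly tuned for large soft terms.

Later scans included the measured Higgs mass \cite{Kowalska,Kim,EH,Athron}. With the 8~TeV limits, ref.~\cite{EH} finds $\Delta\gtrsim80$ for non-universal soft Higgs masses and quotes $\Delta\gtrsim400$ for universal ones. Ref.~\cite{Kowalska}, which omits $h_t$, finds $\Delta<50$ if the observed Higgs boson is the second lightest. A scan, however, bounds the minimum of $\Delta$ only from above. It cannot exclude narrow regions where the derivatives in (\ref{Delta}) cancel.

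Several analytic results are close to ours. Individual derivatives in the cMSSM are given in \cite{BG,CEOP}. The term $\propto m_0^2$ in the sensitivity to $h_t$, which spoils the focus point \cite{FMM}, is given in \cite{RS}. In the NMSSM, the sensitivities to $h_t$, $\l$ and $\k$ were studied numerically in \cite{KW}. Their expression through the Higgs mass matrix, and cancellations in the sensitivity to $\mu$, appear in \cite{Hagimoto}. Ref.~\cite{GHMS} bounds the tuning in terms of the heavy Higgs mass and the Higgs couplings. We know of no lower bound on (\ref{Delta}) in the sNMSSM which controls the response of the singlet.

We derive such a bound for small $\l$ and $\k$, and show that it is nearly attained. Small couplings do not reduce the problem to the MSSM: the singlet can be arbitrarily light, and its effect on (\ref{Delta}) can remain of order one as $\l\to0$. Section~2 treats the Higgs sector and the renormalization group (RG) equations. The bounds are derived in Section~3 and summarized in Section~4.

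\section{Fine Tuning and Higgs Mixing in the NMSSM}

The Higgs superpotential is $\l SH_u\cdot H_d+\frac\k3S^3$, with the conventions of \cite{review} and real parameters. In the sNMSSM all soft terms except $m_S^2$ and $A_\k$ are universal at the GUT scale. As in \cite{EEH},
\begin{equation}\label{pars}
p=M_{1/2},\ m_0,\ A_0,\ \l,\ \k,\ m_S,\ A_\k,\ h_t .
\end{equation}
We write $M=M_{1/2}$, $\sbe=\sin\beta$ and $\cbe=\cos\beta$. The vevs are $v_u=v\sbe$, $v_d=v\cbe$ and $s$, with $v\simeq174$~GeV, and
\[
\mu=\l s,\qquad x=\k s,\qquad B=A_\l+x .
\]
We use the same potential at the Susy scale $Q$ as \cite{EEH}:
\begin{align}
V&=v^2F+V_4+s^2\left(m_S^2+\tfrac23xA_\k+x^2\right),\nonumber\\
F&=\mU\sbe^2+\mD\cbe^2+\mu^2-2\mu B\sbe\cbe ,\label{V}\\
V_4&=\tfrac18(g_1^2+g_2^2)(v_u^2-v_d^2)^2+\l^2v_u^2v_d^2+\tfrac12\rho v_u^4 .\nonumber
\end{align}
Here $\rho=\frac{3h_t^4}{8\pi^2}\ln(M_{\rm stop}^2/m_{\rm top}^2)$. The logarithm and $Q$ are held fixed in derivatives.

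It is convenient to define
\begin{equation}\label{defs}
M_A^2=\frac{\mu B}{\sbe\cbe},\qquad
\omega=1-\frac{B(B+x)}{M_A^2},\qquad
\Theta=m_S^2+xA_\k+2x^2 .
\end{equation}
The minimization equations then read
\begin{equation}\label{min}
\mU+\mu^2=M_A^2\cbe^2+\O(v^2),\quad
\mD+\mu^2=M_A^2\sbe^2+\O(v^2),\quad
\Theta=-\l^2v^2\omega .
\end{equation}
We will need several forms of the quantity
\begin{align}
P&\equiv\mu^2-\mu B\sbe\cbe=\omega\mu^2+\mu x\sbe\cbe\nonumber\\
&=M_A^2\cbe^4-\mU+\O(v^2)=\mu^2\cbe^2-\mU\sbe^2+\O(v^2).\label{P}
\end{align}

\paragraph{The response of the vevs.}
Let ${\cal M}^2_{ij}=\frac12\partial_i\partial_jV$ be the CP-even mass matrix in the basis $(v_u,v_d,s)$, and let $e=(\sbe,\cbe,0)$. The components of $e$ along the mass eigenstates $H_i$ are their reduced couplings $C_i$ to the $Z$ boson. Hence
\begin{equation}\label{G}
G\equiv e^T{\cal M}^{-2}e=\sum_{i=1}^3\frac{C_i^2}{m_{H_i}^2}\ \ge\ \frac1{M_{hh}^2},
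\qquad M_{hh}^2\equiv e^T{\cal M}^2e=\frac{4V_4}{v^2},
\end{equation}
where the inequality is that of Cauchy and Schwarz. Define $\zeta$, $\sigma$ and $\gamma$ by
\[
{\cal M}^{-2}e=\frac Gv\,w,\qquad
w=\big(v_u(1+\cbe^2\zeta),\ v_d(1-\sbe^2\zeta),\ s\sigma\big),\qquad
\gamma=\frac{\sigma\mu^2}{v^2}.
\]
A change $\delta V$ shifts the vevs by $-\frac12{\cal M}^{-2}\nabla\delta V$. With $\delta=\partial/\partial\ln p$ at fixed vevs, we have exactly
\begin{equation}\label{Dp}
\frac{\partial\ln M_Z}{\partial\ln p}=2G\,D_p,\qquad
D_p=-\frac{w\cdot\nabla\,\delta V}{4v^2}.
\end{equation}
The three components of ${\cal M}^2w=ve/G$ are equivalent to
\begin{align}
2\gamma\omega v^2+\sbe^2q_u+\cbe^2q_d&=1/G,\label{ea}\\
M_A^2\,\mu\sbe\cbe\,\zeta&=\gamma v^2(B+x)\cos2\beta-\mu\sbe\cbe(q_u-q_d),\label{eb}\\
\frac\gamma{\l^2}{\cal M}_{33}^2&=-2\omega\mu^2+\mu\sbe\cbe(B+x)\,\zeta\cos2\beta,\label{ec}
\end{align}
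where
\[
{\cal M}_{33}^2=xA_\k+4x^2+\l^2v^2A_\l B/M_A^2,\qquad
q_{u,d}=w\cdot\nabla\frac{\partial V_4}{\partial v_{u,d}^2}.
\]
The $q_{u,d}$ are affine functions of $z\equiv\sbe^2\cbe^2\zeta$ with coefficients of $\O(v^2)$. At $z=0$ one has $\sbe^2q_u+\cbe^2q_d=M_{hh}^2$.

The singlet can indeed screen the weak scale, as the following example shows. Take $\k=0$ and $\tan\beta\to\infty$ at fixed $\mu$. Eqs.~(\ref{eb}) and (\ref{ec}) give $\zeta=\sigma\cos2\beta+\O(\cbe^2)$ and $2\omega=(1-\omega)(\zeta\cos2\beta-\sigma)$. We can therefore choose $A_\l$ such that $\sigma=-1$, with $\omega=\O(\cbe^2)$ and $\zeta=1+\O(\cbe^2)$. Then $w\cdot\nabla$ annihilates $s^2v_u^2$, $sv_uv_d$ and $v_d^2$ up to relative $\O(\cbe^2)$, and these are all the terms of order $\mu^2v^2$ in $V$. All sensitivities to the parameters at the scale $Q$ thus stay of order one, however large $\mu$ is. This is a blind spot of the measure, since $\omega$ is tuned. It shows that the usual estimate $\Delta\sim\mu^2/M_Z^2$ can fail when $x$ and $\omega$ are both small.

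\paragraph{A bound on the response of the singlet.}
Let $N$ be a mass scale such that $\nu=v^2/N^2$ is small, and put $n^2=x^2+\l^2N^2$. Consider the following conditions.
\begin{itemize}
\item[(A)] $0<\l\le1$, $|\k|\le1$, $0\le\rho\le1$ and $|\mu|\ge100$~GeV. The vacuum is a local minimum with ${\cal M}^2>0$, and it does not lie above the origin: $V\le0$.
\item[(B)] $\mU$, $\mD$ and $\mu^2$ are $\O(N^2)$, the ratio $M_A/N$ is bounded from above and away from zero, and $|A_\l|\le\O(N)+|x|/2$.
\item[(C)] For some fixed $\theta>0$, $|x|\le\theta N$ implies $\omega\ge\theta$.
\end{itemize}
We claim that they imply
\begin{gather}
|\gamma|\,n^2=\O(\l^2N^2),\qquad \gamma\le\O(\l^2+\nu),\label{gam}\\
D_p=-\tfrac12\,\delta F-\frac\gamma{2\l^2}\,\delta\Theta+\O(v^2).\label{master}
\end{gather}
The second bound in (\ref{gam}) is one-sided, and $\gamma$ can be negative and of order one. Eq.~(\ref{master}) applies to variations with $\delta\ln(\l,\k,h_t)=\O(1)$, $\delta m^2_{H_{u,d}}=\O(N^2)$ and $\delta A_\l=\O(N+|x|)$.

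For the proof let $\Omega=|\gamma|n^2/(\l^2N^2)\ge|\gamma|(1+x^2/N^2)$. Condition (B) gives $|x|\le2|B|+\O(N)$, and hence
\[
\mu\sbe\cbe(N+|x|)=\O(N^2),\qquad\omega\mu^2=\O(N^2),\qquad\omega=\O(1+x^2/N^2).
\]
Multiplying (\ref{eb}) by $\sbe\cbe/\mu$ yields $M_A^2z=\gamma v^2(1-\omega)\cos2\beta+\O(v^2)(1+|z|)$. We solve for $z$ and insert the result into (\ref{eb}):
\begin{equation}\label{z}
z=\O(\nu)(1+\Omega),\qquad (N+|x|)\,\mu\sbe\cbe\,\zeta=\O(v^2)(1+\Omega).
\end{equation}
At the minimum the potential equals $-V_4-s^2(x^2+\frac13xA_\k+\l^2v^2\omega)$. Thus $V\le0$ implies ${\cal M}_{33}^2\ge x^2-\O(\nu n^2)$, and (\ref{ec}) gives
\begin{equation}\label{gx}
|\gamma|x^2=\O(\l^2N^2)(1+\nu\Omega).
\end{equation}
If $|x|>\theta N$, it follows that $|\gamma|=\O(\l^2)(1+\nu\Omega)$. If $|x|\le\theta N$, we use $\omega\ge\theta$ in (\ref{ea}), which reads
\begin{equation}\label{sign}
2\gamma\omega=-(M_{hh}^2-1/G)/v^2+\O(z),
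\end{equation}
and find $|\gamma|=\O(1+\nu\Omega)$. In both cases $\Omega=\O(1+\nu\Omega)$, so $\Omega=\O(1)$. The one-sided bound follows from (\ref{gx}) in the first case, and from (\ref{sign}) and (\ref{G}) in the second.

To obtain (\ref{master}), note that the last term of $V$ contributes exactly $-\gamma\,\delta\Theta/2\l^2$ to (\ref{Dp}), and $V_4$ contributes $\O(v^2)$. The term $v^2F$ contributes $-\delta F/2$, plus terms of the orders
\[
zN^2,\qquad\sigma\mu^2=\gamma v^2,\qquad(N+|x|)\mu\sbe\cbe\zeta,\qquad
(N+|x|)\mu\sbe\cbe\sigma=\frac{(N+|x|)B}{M_A^2}\gamma v^2 .
\]
All four are $\O(v^2)$, which proves the claim.

If only $\k$ is varied at the scale $Q$, then $\delta F=-2\mu x\sbe\cbe$ and $\delta\Theta=xA_\k+4x^2$. By (\ref{ec}), $\gamma\,\delta\Theta/\l^2=-2\omega\mu^2+\O(v^2)$. The response of the singlet therefore drops out:
\begin{equation}\label{DkS}
D_\k^{\rm Susy}=P+\O(v^2).
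\end{equation}

\paragraph{Running from the GUT scale.}
From now on
\[
N^2=m_0^2+M^2+A_0^2+\mu^2,\qquad \e=\l^2+\k^2+h_b^2+h_\tau^2+\nu .
\]
An index 0 denotes values at $M_{\rm GUT}$. Let $t=\ln(M_{\rm GUT}^2/Q^2)/16\pi^2$, $u=g_0^2t$ and $r_i=1/(1+b_iu)$, with $b_i=(\frac{33}5,1,-3)$. We define
\begin{gather}
E=r_3^{16/9}r_2^{-3}r_1^{-13/99},\qquad\Phi=\int_0^uE\,du',\qquad
a=u\left(\tfrac{16}3r_3+3r_2+\tfrac{13}{15}r_1\right),\nonumber\\
a_\l=u\left(3r_2+\tfrac35r_1\right),\qquad
K=\tfrac u2\left[3r_2(1+r_2)+\tfrac35r_1(1+r_1)\right],\label{gauge}\\
\xi=uE/\Phi-1,\qquad\eta=(1+\xi)a-\xi^2,\qquad\chi=\xi-a_\l ,\nonumber
\end{gather}
and $\bar A=A_0-\xi M$, $\Sigma=3m_0^2+\eta M^2$. The top Yukawa coupling enters through
\begin{equation}\label{y}
y=\frac{6h_t^2\,t}{1+\xi},\qquad\frac y{1-y}=\frac{6h_{t0}^2\Phi}{g_0^2},\qquad f=1-\tfrac32y .
\end{equation}
At leading order in $\e$ the one-loop RG equations \cite{review} have the solution of \cite{IL},
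\begin{align}
\mD&=m_0^2+KM^2,&\mU&=\mD-\tfrac y2\left[\Sigma+(1-y)\bar A^2\right],\nonumber\\
A_\l&=(1-\tfrac y2)\bar A+\chi M,&\l^2&=\l_0^2\,r_2^{-3}r_1^{-1/11}\sqrt{1-y},\qquad\k=\k_0 .\label{RG}
\end{align}
Because of the factor $1/\l^2$ in (\ref{master}), the singlet soft terms are needed to order $\l^2$:
\begin{equation}\label{RGS}
m_S^2=m_{S0}^2-2\int_0^t\l^2(\mU+\mD+A_\l^2)\,dt',\qquad
A_\k=A_{\k0}-6\int_0^t\l^2A_\l\,dt' .
\end{equation}

We have not restricted $m_S$ and $A_\k$, so we must check that the omitted terms are uniformly small. Under (A), ${\cal M}^2_{33}$ and its CP-odd counterpart $\l^2v^2(A_\l+4x)\sbe\cbe/\mu-3xA_\k$ are non-negative. This gives
\[
xA_\k=\O\big(x^2+\l^2v(|A_\l|+|x|)\big),\qquad
\k A_\k=\O\big(|\k x|+\l^3(|A_\l|+|x|)\big),
\]
where the second estimate is the first multiplied by $\l/\mu$. Since $A_\k$ enters the running of $A_\l$ only as $\k^2A_\k$, we have $A_\l=\O(N+\e|x|)$. With (\ref{min}) it follows that
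\[
xA_\k,\ m_S^2=\O(n^2),\qquad\k^2A_\k^2=\O(\e n^2),\qquad
\l^2n^2=\k^2\mu^2+\l^4N^2=\O(\e N^2).
\]
The omitted terms therefore change the Yukawa couplings by a fraction $\O(\e)$, $m^2_{H_{u,d}}$ by $\O(\e N^2)$, $A_\l$ by $\O(\e)(N+|x|)$ and $\Theta$ by $\O(\e n^2)$. The derivatives with respect to $\ln p$ solve the linearized equations, whose omitted terms have the same size. By (\ref{gam}) and (\ref{master}), the resulting error in each $D_p$ is $\O(\e N^2)$.

Finally we need three numerical inequalities:
\begin{equation}\label{ineq}
\chi^2<\tfrac{10}3K\quad(0<u\le0.19),\qquad
\eta-3K>2\chi^2,\quad\eta>6K\quad(0.17\le u\le0.19).
\end{equation}
They follow from the values below, where Simpson's rule suffices for $\Phi$. The last column is used in Section~3.
\begin{center}
\begin{tabular}{c|cccccc|cc}
$u$&$a$&$a_\l$&$K$&$\Phi$&$\xi$&$\eta$&$\eta-2K$&$K_{\tilde d}$\\\hline
0.12&1.379&0.362&0.336&0.2282&0.763&1.85&&\\
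0.17&2.356&0.484&0.440&0.4593&1.326&3.72&2.84&2.83\\
0.18&2.616&0.507&0.459&0.5268&1.475&4.30&3.38&3.33\\
0.19&2.909&0.530&0.477&0.6048&1.641&4.99&4.03&3.93
\end{tabular}
\end{center}
The functions $a$, $a_\l$ and $K$ increase, while $K/u$ decreases. Since $a=u\,d\ln E/du$, $\xi$ is the mean of $a$ over $[0,u]$ with weight $E$. Hence $\xi$ increases, $0\le\xi\le a$, and $0\le\eta\le(1+\xi)a<7.7$ for $u\le0.19$.

For $u\le0.12$ we have $|\chi|\le a-a_\l\le8.6u$, so that $\chi^2\le8.9u<9.3u\le\frac{10}3K$. On the three following intervals, $0<\chi\le0.97,\ 1.00,\ 1.14$ and $\frac{10}3K\ge1.11,\ 1.46,\ 1.52$. Moreover $\eta$ increases with $a$ and is concave in $\xi$. On the last two intervals this gives $\eta\ge3.65,\ 4.21$ and $\eta-3K\ge2.27,\ 2.77$, which completes the check of (\ref{ineq}).

\section{Bounds for the cMSSM and the sNMSSM}

We work with $t\simeq0.38$ and
\begin{equation}\label{range}
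0.17\le u\le0.19,\qquad0.57\le y\le0.99,\qquad y_0\equiv y\sbe^2\le\tfrac23,\qquad\tan\beta\ge1.2 .
\end{equation}
The combination $y_0$ is fixed by the top quark mass. For $M_{\rm GUT}=2\cdot10^{16}$~GeV and $Q=1,\ 2,\ 5$~TeV, representative couplings are $\alpha_3\simeq0.089,\ 0.083,\ 0.077$ and $h_t\sbe\simeq0.84,\ 0.81,\ 0.78$. They give $u\simeq0.19,\ 0.18,\ 0.17$ and $y_0\simeq0.63,\ 0.60,\ 0.57$. Thus (\ref{range}) covers average top squark masses from about 1 to 5~TeV.

Eqs.~(\ref{min}) and (\ref{RG}) give $M_A^2|\cos2\beta|=\frac y2[\Sigma+(1-y)\bar A^2]+\O(\e N^2)$. Hence $\mu^2=\O(m_0^2+M^2+A_0^2)$, and condition (B) holds.

The bounds will involve the mass
\begin{equation}\label{mt}
\widetilde m^2=m_0^2+(\eta-2K)M^2 .
\end{equation}
The running mass squared of the right-handed down squark is $m_0^2+K_{\tilde d}M^2$, with $K_{\tilde d}=\frac89(r_3^2-1)+\frac2{99}(1-r_1^2)$. The table shows that $\widetilde m$ equals this squark mass to about 1\%.

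\paragraph{The cMSSM.}
Here (\ref{master}) holds with $\gamma=0$, and $\mu$ and $B$ run like $\l$ and $A_\l$. We suppress errors of $\O(\e N^2)$ in this paragraph. Clearly $D_{\mu_0}=-P$. Denoting $\partial/\partial\ln h_{t0}^2$ by a dot, we find from (\ref{y}) and (\ref{RG})
\begin{equation}\label{dots}
\dot y=y(1-y),\quad\dot\mu=-\tfrac y4\mu,\quad\dot B=-\tfrac12\dot y\bar A,\quad
\dot m^2_{H_u}=-\tfrac12\dot y\left[\Sigma+(1-2y)\bar A^2\right].
\end{equation}
Therefore $D_{h_t}=-\dot F$ is equal to
\[
T=\tfrac12\sbe^2\,\dot y\left[\Sigma+(1-2y)\bar A^2\right]+\tfrac y2P-\dot y\,\bar A\mu\sbe\cbe .
\]
We insert the last form of $P$ in (\ref{P}), complete the square in $\mu$, and use the identity $(1-y)(\Sigma-y\bar A^2)=\widetilde m^2+2\mU$, which follows from (\ref{RG}). The result is
\begin{equation}\label{T}
T=\frac{y_0}2\left\{\widetilde m^2+\mU+\left[(1-y)\bar A-\mu\cot\beta\right]^2\right\}.
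\end{equation}
The only term of indefinite sign is $\mU$. It is cancelled by adding a multiple of $P=M_A^2\cbe^4-\mU$:
\begin{equation}\label{sum}
T+\frac{y_0}2P=\frac{y_0}2\left\{\widetilde m^2+M_A^2\cbe^4+\left[(1-y)\bar A-\mu\cot\beta\right]^2\right\}.
\end{equation}
This sum rule shows that the sensitivities to $h_t$ and $\mu$ cannot both be small, whatever the values of $A_0$, $\tan\beta$ and $m_0/M$.

\paragraph{The sNMSSM.}
Our main result is that the singlet does not evade this conclusion.

\medskip\noindent
{\it Assume (A) and (\ref{range}), with the potential (\ref{V}) and one-loop running. Then, for small $\e$,}
\begin{equation}\label{main}
\boxed{\ \Delta\ \ge\ \big(1-\O(\e)\big)\,\frac{2y_0}{2+y_0}\;\widetilde m^2\sum_{i=1}^3\frac{C_i^2}{m_{H_i}^2}\ }
\end{equation}
{\it uniformly in $M_{1/2}$, $m_0$, $A_0$, $m_S$, $A_\k$, $\k/\l$ and $\tan\beta$. No assumption is made on the masses or mixing angles of the singlet-like states.}
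\medskip

The proof has three steps.

\medskip
(1) {\it Universality implies condition (C).} Otherwise there is a sequence of points with $\e\to0$, $x/N\to0$ and $\limsup\omega\le0$. We measure masses in units of $N$ and pass to a convergent subsequence. In the limit (\ref{defs}) gives $A_\l^2=B^2\ge M_A^2$, and (\ref{P}) gives $P\le0$. By (\ref{min}) and (\ref{P}), therefore,
\begin{equation}\label{bad}
A_\l^2\ge\mD,\qquad\mU\ge0 .
\end{equation}
Now (\ref{RG}) can be written as
\[
\mU=f\mD-\tfrac y2J,\qquad J=(\eta-3K)M^2+(1-y)\bar A^2 .
\]
Hence $J\le\frac{2-3y}y\mD$. Since $m_0$, $M$ and $A_0$ do not all vanish, this requires $\mD>0$ and $y\le\frac23$. The Cauchy--Schwarz inequality, (\ref{ineq}) and $y\ge0.57$ then give
\[
A_\l^2\le\left[\frac{(1-y/2)^2}{1-y}+\frac{\chi^2}{\eta-3K}\right]J
\le\left(\frac43+\frac12\right)\frac{2-3y}y\,\mD\le0.94\,\mD ,
\]
which contradicts (\ref{bad}).

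Thus (\ref{gam}), (\ref{master}) and (\ref{DkS}) apply. In (\ref{RG}) and (\ref{RGS}) only $\k$ depends on $\k_0$, so
\begin{equation}\label{Dk}
D_\k=P+\O(\e N^2).
\end{equation}

\medskip
(2) {\it The singlet does not reduce $D_{h_t}$.} We show this in the two cases
\begin{equation}\label{cases}
\text{(i)}\ \ y\le\tfrac23,\qquad\qquad\text{(ii)}\ \ y>\tfrac23\ \text{ and }\ -\mU\le\tfrac14\widetilde m^2,
\end{equation}
with $\mU$ given by (\ref{RG}). Let a prime denote quantities at the intermediate scale $t'$. Differentiating (\ref{RGS}) with the help of (\ref{dots}) gives
\[
\dot\Theta=\l^2\Gamma+\O(\l^2|x|N),\qquad
\Gamma=\int_0^t\frac{\l'^2}{\l^2}\,y'R'\,dt' ,
\]
where
\begin{align*}
R&=\mU+\mD+A_\l^2+(1-y)\left[\Sigma+(1-2y)\bar A^2+2\bar AA_\l\right]\\
&=(2+3f)m_0^2+(2K+f\eta)M^2-\tfrac32y(1-y)\bar A^2+\left[(1+f)\bar A+\chi M\right]^2 .
\end{align*}
By (\ref{master}),
\begin{equation}\label{Dt}
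D_{h_t}=T-\gamma\,\Gamma+\O(|\gamma x|N)+\O(\e N^2).
\end{equation}
Since $\frac38(1+f)^2-\frac32y(1-y)=\frac3{32}(5y-4)^2\ge0$, we have at every scale
\begin{equation}\label{R}
R'\ge\left[(2+3f')m_0^2+f'\eta'M^2\right]+\left(2K'-\tfrac35\chi'^2\right)M^2
+\tfrac58\left[(1+f')\bar A'+\tfrac85\chi'M\right]^2 .
\end{equation}
The coefficient in the second term is positive by (\ref{ineq}). For the first bracket, note that $y'\le y$ and so $f'\ge f$. In case (i) the bracket is at least $2m_0^2$. In case (ii), eqs.~(\ref{RG}), (\ref{cases}) and $\eta>6K$ give
\[
(2+8f)m_0^2\ge\left[(4y-2)\eta-4K\right]M^2\ge\tfrac83|f|\,\eta M^2 .
\]
Because $\eta'<7.7<0.8\cdot\frac83\eta$, the bracket is then at least $[2+3f-0.8(2+8f)]m_0^2\ge0.4\,m_0^2$.

In both cases $R'$ is bounded below by a positive definite form in $(m_0,M,A_0)$ which depends continuously on $u'>0$ and $y'$. The range of $u$ and $y$ is compact, so $\Gamma\ge cN^2$ for a fixed $c>0$.

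If $\gamma\le0$, the two terms in (\ref{Dt}) which contain $\gamma$ add up to at least
\[
|\gamma|\left[cN^2-\O(|x|N)\right]\ge-\O(|\gamma|x^2)=-\O(\l^2N^2).
\]
If $\gamma>0$, they are $\O(\gamma N^2+\gamma x^2)=\O(\e N^2)$ by (\ref{gam}). For either sign,
\begin{equation}\label{DtT}
D_{h_t}\ge T-\O(\e N^2).
\end{equation}

\medskip
(3) {\it Combination.} In the cases (\ref{cases}), eqs.~(\ref{sum}), (\ref{Dk}) and (\ref{DtT}) give
\[
\left(1+\frac{y_0}2\right)\frac\Delta{2G}\ \ge\ D_{h_t}+\frac{y_0}2D_\k\ \ge\ \frac{y_0}2\widetilde m^2-\O(\e N^2).
\]
In the remaining case $-\mU>\widetilde m^2/4$. Then (\ref{Dk}) alone gives the same bound on $\Delta$, since $P\ge-\mU-\O(v^2)$ and $y_0/(2+y_0)\le\frac14$.

It remains to make the error relative. The bound just obtained controls $m_0^2$ and $M^2$ by a multiple of $\Delta/G+\e N^2$. Eq.~(\ref{Dk}) then controls $\bar A^2$ in the same way, since $-\mU$ contains $\frac12y(1-y)\bar A^2$. Hence $N^2=\O(\Delta/G)$, and (\ref{main}) is proved.

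\medskip
For $y\le\frac23$ the proof also compares the two models point by point. By (\ref{G}), (\ref{Dk}) and (\ref{DtT}), $\Delta$ in the sNMSSM is, at leading order, at least as large as the cMSSM sensitivities to $h_t$ and $\mu_0$ for the same $M_{1/2}$, $m_0$, $A_0$, $\tan\beta$ and sign of $\mu$. Mixing and new Higgs decays can make smaller soft terms compatible with experiment, but they do not reduce this part of the tuning at given soft terms.

\paragraph{The minimal fine tuning at large $\tan\beta$.}
Let $y\le\frac23$, and neglect relative corrections of $\O(\e+\cot\beta)$. With
\[
b=\tfrac y2\eta-K,\qquad
T_0=\tfrac y2\left\{(1+f)m_0^2+\left[(1-\tfrac y2)\eta-K\right]M^2\right\},
\]
eqs.~(\ref{P}), (\ref{RG}) and (\ref{T}) become
\[
T=T_0+\tfrac12y(1-y)f\bar A^2,\qquad P=bM^2-fm_0^2+\tfrac12y(1-y)\bar A^2 .
\]
Both are smallest at $\bar A=0$.

Conversely, fix a ratio $m_0/M$ with $fm_0^2<bM^2$. Choose $\bar A=0$, a small $\l$, and $A_\k=-x$ at the scale $Q$. Then (\ref{min}) is solved by $\mu^2=bM^2-fm_0^2$, $x=-\chi M$ and $m_S^2=-x^2$. Both singlet-like scalars have mass squared $3x^2$, and $V<0$, so (A) holds. One finds $\gamma=-2\l^2\mu^2/3x^2$ and $G=1/M_{hh}^2$, and (\ref{master}) gives all eight sensitivities:
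\begin{center}
\begin{tabular}{c|cccccccc}
$p$&$M_{1/2}$&$m_0$&$A_0$&$\l$&$\k$&$m_S$&$A_\k$&$h_t$\\\hline
$D_p$&$bM^2$&$-fm_0^2$&$0$&$-\mu^2$&$\mu^2$&$-\frac23\mu^2$&$-\frac13\mu^2$&$T_0$
\end{tabular}
\end{center}
At fixed $\rho$, the minimum over $A_0$ and the singlet parameters, subject to (A), therefore obeys
\begin{equation}\label{two}
\max\{T_0,\ bM^2-fm_0^2\}\ \le\ \tfrac12M_{hh}^2\,\Delta_{\min}\ \le\ \max\{T_0,\ bM^2\}.
\end{equation}
For $u=0.18$ and $y=0.6$ this applies for $m_0<2.8M_{1/2}$. The two sides coincide for $m_0\ge0.45M_{1/2}$ and differ by less than 2\% otherwise:
\begin{equation}\label{closed}
\Delta_{\min}\simeq\frac{\max\left\{0.66\,m_0^2+1.53\,M_{1/2}^2,\ 1.66\,M_{1/2}^2\right\}}{M_{hh}^2}.
\end{equation}
The general bound (\ref{main}) is $G\,(0.46\,m_0^2+1.56\,M_{1/2}^2)$, which is within 25\% of (\ref{closed}) throughout this range.

We can compare with the two optimal points of \cite{EEH}, $(M_{1/2},m_0)=(400,600)$~GeV and $(375,700)$~GeV. There $u\simeq0.19$ and $y\simeq\frac23$, and we take $M_{hh}\simeq115$~GeV as an estimate. Eq.~(\ref{two}) gives 41 and 45, where the two-loop scans found 44 and 39.

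\paragraph{Implications of the LHC results.}
Every term in $G$ is positive, so we may keep only the observed Higgs boson, whether it is $H_1$ or $H_2$. For a mass of 125.2~GeV, $C^2\ge0.9$, $u=0.18$ and $y_0=0.6$, eq.~(\ref{main}) gives at leading order
\begin{equation}\label{num}
\Delta\gtrsim240\left(\frac{m_{\rm squark}}{3\ {\rm TeV}}\right)^2,\qquad
\Delta\gtrsim170\left(\frac{M_{\rm gluino}}{3\ {\rm TeV}}\right)^2 .
\end{equation}
Both masses are running masses. The second inequality uses $M_{\rm gluino}=r_3M$ and $\widetilde m^2\ge(\eta-2K)M^2$.

The gluino limit of \cite{ATLAS} alone implies $\Delta\gtrsim100$. If the heavier of the two masses must exceed 3~TeV, then $\Delta\gtrsim170$, about four times the minimum in \cite{EEH}. These experimental limits assume simplified decays and can be weaker for a singlino-like lightest neutralino \cite{EH}, whereas (\ref{num}) does not depend on the decays. We have not required the top squark loops to reproduce the Higgs mass. This and any other constraint can only raise the minimum, so the larger value quoted in \cite{EH} is consistent with (\ref{num}).

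\paragraph{Other boundary conditions.}
Eq.~(\ref{Dk}) used universality only through (B) and (C). Take arbitrary soft terms at any input scale, held fixed when $\k$ is varied, and let $N$ be the largest of $|\mu|$ and the non-singlet soft masses. Suppose that (A) holds, that $\tan\beta\ge1.2$, and that $-\mU$ and $\mD-\mU$ exceed a fixed fraction of $N^2$. Then (B) follows from (\ref{min}), and (C) follows from $\omega\mu^2=P-\mu x\sbe\cbe$. Hence
\[
\Delta\ge\big(1-\O(\e)\big)\,2G\,|\mU| .
\]
This bears on the question about gauge mediation raised in \cite{EEH}. Under these conditions a low messenger scale can help by reducing $|\mU|$, but the singlet of the $Z_3$-invariant model cannot screen what remains.

\section{Conclusions}

We have derived a lower bound on the fine tuning of the sNMSSM which does not rely on a scan. The sensitivities of $M_Z$ to $h_t$ and $\k$ satisfy a sum rule whose right-hand side is essentially the squark mass squared plus positive terms. A light singlet can screen the weak scale in the general NMSSM. Universal soft terms exclude this possibility and fix the sign of the singlet contribution. As a result $\Delta\gtrsim0.45\,G\,m_{\rm squark}^2$ for any mixing angle, including in the focus point region. At large $\tan\beta$ the minimum in the $M_{1/2}-m_0$ plane is given by (\ref{closed}). This establishes, and makes quantitative, the similarity of the two models for heavy sparticles seen in \cite{EEH}.

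The bound is a leading-order result. Its errors are uniformly of $\O(\e)$, but we have not computed their coefficients, nor included two-loop running or radiative corrections beyond (\ref{V}). It does not cover $\l$ or $\k$ near their perturbative limits, or values of $\tan\beta$ at which $h_b$ is large. For top squarks well above 5~TeV, or for non-universal Higgs soft terms, the region (\ref{bad}) can open up and requires a separate study.

\begin{thebibliography}{99}
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 188} (1981) 513.
\bibitem{ATLAS} ATLAS Collaboration, JHEP {\bf 02} (2021) 143 [arXiv:2010.14293].
\bibitem{review} U.~Ellwanger, C.~Hugonie and A.~M.~Teixeira, Phys.\ Rept.\ {\bf 496} (2010) 1 [arXiv:0910.1785].
\bibitem{DG} R.~Dermisek and J.~F.~Gunion, Phys.\ Rev.\ D {\bf 77} (2008) 015013 [arXiv:0709.2269].
\bibitem{ACF} K.~Agashe, Y.~Cui and R.~Franceschini, JHEP {\bf 02} (2013) 031 [arXiv:1209.2115].
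\bibitem{EENZ} J.~R.~Ellis, K.~Enqvist, D.~V.~Nanopoulos and F.~Zwirner, Mod.\ Phys.\ Lett.\ A {\bf 1} (1986) 57.
\bibitem{BG} R.~Barbieri and G.~F.~Giudice, Nucl.\ Phys.\ B {\bf 306} (1988) 63.
\bibitem{EEH} U.~Ellwanger, G.~Espitalier-No\"el and C.~Hugonie, arXiv:1107.2472.
\bibitem{Kowalska} K.~Kowalska {\it et al.}, Phys.\ Rev.\ D {\bf 87} (2013) 115010 [arXiv:1211.1693].
\bibitem{Kim} D.~Kim, P.~Athron, C.~Bal\'azs, B.~Farmer and E.~Hutchison, arXiv:1312.4150.
\bibitem{EH} U.~Ellwanger and C.~Hugonie, arXiv:1405.6647.
\bibitem{Athron} P.~Athron, C.~Bal\'azs, B.~Farmer, A.~Fowlie, D.~Harries and D.~Kim, arXiv:1709.07895.
\bibitem{CEOP} P.~H.~Chankowski, J.~R.~Ellis, M.~Olechowski and S.~Pokorski, Nucl.\ Phys.\ B {\bf 544} (1999) 39 [arXiv:hep-ph/9808275].
\bibitem{FMM} J.~L.~Feng, K.~T.~Matchev and T.~Moroi, arXiv:hep-ph/9909334.
\bibitem{RS} A.~Romanino and A.~Strumia, arXiv:hep-ph/9912301.
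\bibitem{KW} S.~F.~King and P.~L.~White, arXiv:hep-ph/9505326.
\bibitem{Hagimoto} K.~Hagimoto, T.~Kobayashi, H.~Makino, K.~Okumura and T.~Shimomura, arXiv:1509.05327.
\bibitem{GHMS} T.~Gherghetta, B.~von Harling, A.~D.~Medina and M.~A.~Schmidt, arXiv:1401.8291.
\bibitem{IL} L.~E.~Ib\'a\~nez and C.~L\'opez, Nucl.\ Phys.\ B {\bf 233} (1984) 511; L.~E.~Ib\'a\~nez, C.~L\'opez and C.~Mu\~noz, Nucl.\ Phys.\ B {\bf 256} (1985) 218.
\end{thebibliography}
\end{document}
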